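\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\wt}{\widetilde}
\newcommand{\df}[1]{\emph{\textbf{#1}}}

\title{Discrete Tutte Embeddings on All\\ Non-Positively Curved Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colin de Verdi\`ere, Despr\'e, and Dubois proved a discrete version of Tutte's barycentric theorem for graphs drawn in the 1-skeleton of a triangulated surface: a harmonious drawing that is homotopic to an embedding is a weak embedding. With their harmonization algorithm, this untangles a drawing without making any edge longer. They require an orientable surface of genus at least two, and a triangulation with minimum degree at least six and two-colorable faces.

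We keep only the degree condition. In every triangulation of minimum degree at least six, every drawing homotopic to an embedding can be turned into a weak embedding, in the isotopy class of that embedding, without making any edge longer. We also prove a Tutte theorem that contains theirs and covers the torus and non-orientable surfaces. The degree condition is best possible: on every non-orientable surface except the projective plane, some triangulation of minimum degree five carries a drawing with four edges that can be untangled only by lengthening an edge.
\end{abstract}

\section{Introduction}

\paragraph{Barycentric embeddings on surfaces.}
Tutte's theorem~\cite{Tutte} deduces a global property of a drawing, the absence of crossings, from a local one: each inner vertex is a barycenter of its neighbors. Y.~Colin de Verdi\`ere~\cite{CdV} extended it to triangulations drawn with geodesic edges on surfaces of non-positive curvature. See also Hass and Scott~\cite{HS}, Luo, Wu, and Zhu~\cite{LWZ}, and, for essentially 3-connected graphs on hyperbolic surfaces, Luo and Luo~\cite{LL}.

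\paragraph{The discrete setting.}
\'E.~Colin de Verdi\`ere, Despr\'e, and Dubois~\cite{CDD} gave a combinatorial version. A graph is drawn in the 1-skeleton of a fixed triangulation $T$. Its edges may have to overlap, so the aim is a \emph{weak embedding}, that is, a limit of embeddings. They assume that $T$ is \emph{reducing}: the surface is orientable, all degrees are at least six, and the faces are properly colored red and blue. The colors break ties between shortest paths, and are used to define \emph{harmonious} drawings. On surfaces other than the torus, they prove two theorems.
\begin{itemize}
\item[(A)] A harmonious drawing that is homotopic to an embedding is a weak embedding.
\item[(B)] Every drawing can be made harmonious by a homotopy, in polynomial time, without lengthening any edge.
\end{itemize}
So in a reducing triangulation of genus at least two, removing crossings costs no length.

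These hypotheses are restrictive. One vertex of odd degree rules out the coloring. On the torus, the proof of (A) still works for a stronger notion of harmony~\cite[Section~4.5]{CDD}, but the tie-breaking rule fails already for closed walks~\cite[Section~3.4]{CDD}. Related work on untangling~\cite{Untangling,Dubois} is also confined to orientable surfaces. The algorithm of~\cite{Untangling} accepts any cellular host graph, but it may lengthen edges.

\paragraph{Our contributions.}
Call a triangulation of a closed surface \df{non-positively curved} if all its vertices have degree at least six. Such a triangulation may be \emph{plain}, with no further structure, or \emph{directed}, with every face bounded by a directed cycle. The directed ones on orientable surfaces are exactly the reducing triangulations. In Section~\ref{sec:harm} we define \emph{weakly harmonious} drawings in both settings, and check that harmonious drawings are weakly harmonious. Our first result therefore contains~(A).

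\begin{theorem}\label{thm:tutte}
Let $T$ be a non-positively curved triangulation, plain or directed, of any closed surface. A weakly harmonious drawing $f\colon G\to T^1$ is homotopic to an embedding if and only if it is a weak embedding.
\end{theorem}

Some homotopy classes contain no weakly harmonious drawing. Our second result shows that the joint conclusion of (A) and (B) holds in every case, and that the isotopy class can be prescribed.

\begin{theorem}\label{thm:mono}
Let $T$ be a non-positively curved triangulation of any closed surface $S$. Let $f\colon G\to T^1$ be a drawing homotopic to an embedding $\eta\colon G\to S$. There is a drawing $f'\colon G\to T^1$ that is a limit of embeddings isotopic to $\eta$, and in which no edge is longer than in $f$.
\end{theorem}

In particular, every energy that is non-decreasing in each edge length is minimized, over the homotopy class of an embedding, by a weak embedding.

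Theorem~\ref{thm:mono} makes sense in any triangulation, and one may hope to drop the curvature condition as well. Shortest representatives of simple closed curves on orientable surfaces need no such condition~\cite{FHS}. We show that this hope fails, and that six cannot be replaced by five.

\begin{theorem}\label{thm:five}
Every closed non-orientable surface other than the projective plane has a triangulation $T$ of minimum degree five, and a drawing $f\colon G\to T^1$ of a graph with two vertices and four edges, with the following property. The drawing $f$ is homotopic to an embedding, but every weak embedding $G\to T^1$ homotopic to $f$ makes some edge longer than $f$ does.
\end{theorem}

Two questions remain open. We do not know whether Theorem~\ref{thm:mono} needs a curvature condition on \emph{orientable} surfaces. Also, our construction of $f'$ uses the embedding $\eta$, whereas the algorithm in (B) does not, so we make no claim to supersede that algorithm.

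\paragraph{Overview of the techniques.}
As in~\cite{CDD}, we extend the drawing to a simplicial map from a second triangulation of $S$ to $T$. We do not require this extension to be harmonious. We show instead that it can always be simplified, unless it is already a limit of homeomorphisms (Section~\ref{sec:unfold}). The simplification is found by a Gauss--Bonnet count with no slack. Theorems~\ref{thm:mono} and~\ref{thm:tutte} follow in Sections~\ref{sec:mono} and~\ref{sec:tutte}. Section~\ref{sec:five} gives the counterexample.

Using Gauss--Bonnet to exclude folds is the idea of Y.~Colin de Verdi\`ere~\cite{CdV}. Simplifying maps between surfaces by removing folds goes back to Kneser~\cite{Kneser}; see also Edmonds~\cite{Edmonds}. Our two moves are adapted from the shortening, flip, and balancing moves of~\cite[Section~5.2]{CDD}. Our count in the directed case is in the spirit of the analysis of reduced walks in~\cite{Untangling}.

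\section{Preliminaries}

\subsection{Triangulations and lines}

Surfaces are compact, connected, and without boundary, unless stated otherwise. A \df{triangulation} $T$ of a surface $S$ is given by an embedded graph $T^1$ whose faces are disks with three sides. Loops and multiple edges are allowed. The dual graph is $T^*$. A \df{dart} is an edge with a sense of traversal. The \df{link} of a vertex $w$ is the cycle of length $\deg w$ formed by the darts leaving $w$, in rotational order.

For a triangulated surface $N$, possibly with boundary, with $t(v)$ triangle corners at each vertex $v$, Euler's formula reads
\begin{equation}\label{eq:euler}
\sum_{v\notin\partial N}(6-t(v))+\sum_{v\in\partial N}(3-t(v))=6\chi(N).
\end{equation}

Until Section~\ref{sec:five}, $T$ is non-positively curved. Then $\chi(S)\le0$, the universal cover $\wt S$ is a plane, and the deck group $\Pi$ is torsion-free and acts freely on it. A tilde denotes a lift to $\wt S$. The following fact is standard; see~\cite{JS}.

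\begin{lemma}\label{lem:flag}
The triangulation $\wt T$ has no loops or multiple edges, and any three pairwise adjacent vertices span a triangle.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:euler} to the disk bounded by a cycle of length $k$. Inner vertices contribute at most $0$ and boundary vertices at most $2$, so $k\ge3$. If $k=3$, then $t(v)=1$ along the boundary, and the disk is one triangle.
\end{proof}

A \df{line} is a bi-infinite walk $L$ in $\wt T$, together with one of its sides, the \df{flat side}, on which exactly three triangles meet at each vertex. With equilateral triangles, $\wt T$ is a CAT(0) space, and $L$ makes angles of at least $\pi$ on both sides. So $L$ is a geodesic~\cite[Chapters~II.1, II.4, II.5]{BH}. In particular it is simple, has no chord, and separates the plane.

The triangles along the flat side form the \df{strip} of $L$. Its other boundary is also a line, with the same strip. The edges joining these two lines are the \df{rungs}. Every line projects to a periodic walk in $T$. Hence two lines that share a ray are the same path.

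\subsection{Drawings and weak embeddings}

Let $G$ be a finite graph. A \df{drawing} $f\colon G\to T^1$ sends vertices to vertices and edges to walks. After subdividing $G$, each edge is either sent to an edge or \df{collapsed} to a vertex. We always assume this.

A \df{cluster} of $f$ is a component of the graph formed by all vertices and all collapsed edges. Its \df{directions} are the darts along which non-collapsed edges leave it. A cluster without directions is a \df{constant component} of $G$. Pulling back the universal cover by $f$ gives a covering graph $\wt G$ and a $\Pi$-equivariant drawing $\wt f\colon\wt G\to\wt T^1$ with finite fibers.

A drawing is a \df{weak embedding} if it is a uniform limit of embeddings in $S$. We use the usual criterion~\cite{AFT}, \cite[Section~2.3]{CDD}. Suppose that an embedding $\psi$ avoids the vertices of $T^*$, puts each vertex $v$ in the face of $T^*$ containing $f(v)$, and makes each edge $e$ cross $T^*$ as the walk $f(e)$ does. Then squeezing $\psi$ toward $T^1$ shows that $f$ is a limit of embeddings isotopic to $\psi$.

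\section{Weakly harmonious drawings}\label{sec:harm}

\subsection{Definition}

The triangulation $T$ is \df{directed} if its edges are given directions such that each face is bounded by a directed cycle. Otherwise it is \df{plain}. In the directed case, a dart is \df{outgoing} if it agrees with the direction of its edge, and \df{incoming} if not. The two kinds alternate in every link, so every line is a directed path.

On an orientable surface, such directions are equivalent to a red--blue coloring of the faces: direct each edge so that red lies on its left. Directed triangulations also exist on non-orientable surfaces. For example, the triangles with boundary words $aab$ and $ccb$ form one on the Klein bottle.

A \df{wedge} is a set of three consecutive darts in a link. In the plain case, every wedge is \df{narrow}. In the directed case, a wedge is narrow if its middle dart is outgoing. In both cases, any two consecutive darts lie in a narrow wedge.

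A drawing $f$ is \df{weakly harmonious} if it satisfies the following two conditions.
\begin{itemize}
\item[(H1)] No cluster has a non-empty set of directions contained in a narrow wedge.
\item[(H2)] Let $L$ be a line and $K$ an infinite component of $\wt f^{-1}(L)$. If an edge leaves $K$ on the flat side of $L$, then an edge leaves $K$ on the other side.
\end{itemize}

\begin{lemma}\label{lem:escape}
Let $f$ be weakly harmonious, without constant components. Let $L$ be a line, and let $K$ be a component of $\wt f^{-1}(L)$ that no edge leaves on the non-flat side. Then $K$ is a component of $\wt G$, and it contains a bi-infinite walk whose image runs from one end of $L$ to the other.
\end{lemma}
\begin{proof}
Orient $L$, following its edges if $T$ is directed. If $K$ is finite, take a cluster of $K$ that is farthest along $L$. Its directions are among the backward dart of $L$ and the two rungs. These form a narrow wedge, contradicting (H1).

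So $K$ is infinite, and by (H2) it is a component of $\wt G$. As $G$ is finite, some $g\in\Pi\setminus\{1\}$ preserves $K$. It then preserves $\wt f(K)$, which is a ray or all of $L$. Since $g$ has no fixed point, $\wt f(K)=L$ and $g$ translates $L$. The translates of a path in $K$ from a vertex $x$ to $gx$ form the required walk.
\end{proof}

\subsection{Comparison with harmonious drawings}

Let $T$ be reducing, and direct it as above. In our terms, a walk is \emph{reduced} in the sense of~\cite{CDD} if its two darts at a vertex never lie in a narrow wedge. Reduced walks in $\wt T$ are simple~\cite[Section~2.4]{CDD}. A drawing is \emph{harmonious}~\cite[Section~3]{CDD} if it satisfies one of the following on each component of $G$.
\begin{itemize}
\item[(i)] For each vertex $x$ of the lifted component and each line $L$ through $\wt f(x)$, some walk from $x$ has an image that stays on the forward ray of $L$ from $\wt f(x)$ and then leaves $L$ on the non-flat side.
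\item[(ii)] It is a drawing in a cycle graph, in which no cluster has exactly one direction, composed with a reduced closed walk.
\end{itemize}

\begin{lemma}\label{lem:compare}
Harmonious drawings are weakly harmonious.
\end{lemma}
\begin{proof}
Assume (i). Then (H2) is immediate. Suppose that the directions of a cluster lie in a narrow wedge $a,b,c$. Since $a$ is incoming, there is a line that arrives along the edge of $a$ and has $b$ and $c$ as rungs. This line violates (i). So (H1) holds.

Assume (ii). A cluster has either no directions or both darts of a reduced walk, so (H1) holds. Each lifted component is mapped into a simple path $P$ that projects to a periodic walk. If $K$ is as in (H2), then $P$ and $L$ share a ray, so they coincide, and no edge leaves $K$.
\end{proof}

\section{Unfolding a map between triangulations}\label{sec:unfold}

\subsection{Extending a drawing to the surface}

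Let $Z$ be any triangulation of $S$. An \df{admissible map} $\varphi$ is a $\Pi$-equivariant function from the vertices of $\wt Z$ to those of $\wt T$ that sends adjacent vertices to adjacent or equal vertices. By Lemma~\ref{lem:flag}, it extends to an equivariant simplicial map. Since $\wt S$ is contractible, the induced map $S\to S$ is homotopic to the identity. The \df{size} of $\varphi$ is the number of edges of $Z$ that it does not collapse.

\begin{lemma}\label{lem:extend}
Let $f$ be homotopic to an embedding $\eta$. After inserting collapsed edges in $G$, there are a triangulation $Z$ whose 1-skeleton contains $\eta(G)$ as a subgraph, and an admissible map on $Z$ that restricts to $f$.
\end{lemma}
\begin{proof}
Take a triangulation containing a subdivision of $\eta(G)$. In each subdivided edge, let one piece carry the image, and collapse the others. The homotopy identifies $\wt G$ with the preimage of $\eta(G)$ in $\wt S$, equivariantly.

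Now extend $\wt f$ one $\Pi$-orbit of cells at a time. Send each remaining vertex anywhere, and each remaining edge to a walk, subdividing it as needed. The boundary of a triangle then goes to a closed walk in the simply connected complex $\wt T$. This walk extends to a simplicial map on a triangulated disk, which replaces the triangle.
\end{proof}

\subsection{A Gauss--Bonnet formula}

Fix an admissible map $\varphi$. Its \df{clusters} are the components of the subcomplex of $Z$ that it collapses to vertices. Each cluster lifts homeomorphically to $\wt S$, because the stabilizer of a lift fixes a vertex of $\wt T$. A triangle of $Z$ is \df{full} if it is mapped onto a triangle.

Draw a graph $\Gamma$ in $S$ as follows. In each full triangle, join the center to the midpoints of the three sides. In each triangle mapped onto an edge, join the midpoints of the two non-collapsed sides. Then $\Gamma$ is a cubic graph together with some disjoint closed curves. We call its edges and closed curves \df{bands}. A band is a \df{fold} if it is an edge whose end triangles are mapped to the same side of the corresponding edge of $T$.

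Each face of $\Gamma$ retracts onto one cluster $R$, and we identify the two. It is a planar surface, so $\chi(R)\le1$, with equality exactly for a disk. Suppose that $R$ is mapped to the vertex $w$. Each boundary component of $R$ gives a closed \df{boundary walk} in the link of $w$. It visits one dart for each band and makes one step for each corner of a full triangle. It makes a U-turn exactly at the folds. A closed band gives a constant walk. The darts visited are the \df{directions} of $R$.

Define the \df{weight} $\|W\|$ of a closed walk $W$ in a link as follows. A constant walk has weight zero. Otherwise:
\begin{itemize}
\item if $T$ is plain, $\|W\|$ is the number of steps;
\item if $T$ is directed, $\|W\|$ is the number of U-turns, plus twice the number of other visits to incoming darts.
\end{itemize}
Let $\|R\|$ be the total weight of the boundary walks of $R$, and let $\kappa(R)=6\chi(R)-\|R\|$.

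\begin{lemma}\label{lem:gb}
We have $\sum_R\kappa(R)=\sum_w(6-\deg w)$, where $w$ ranges over the vertices of $T$. Moreover, for each $w$, some cluster $R_w$ mapped to $w$ has a boundary walk with odd winding number around the link.
\end{lemma}
\begin{proof}
Let $F$ be the number of full triangles. Then $\chi(S)=\sum_R\chi(R)+\chi(\Gamma)=\sum_R\chi(R)-F/2$, and the boundary walks have $3F$ steps in all. With~\eqref{eq:euler}, this proves the formula in the plain case.

In the directed case, half of the visits of a non-constant walk are to incoming darts. So its weight is its number of steps, plus its number of U-turns at outgoing darts, minus its number of U-turns at incoming darts. Each fold is outgoing at one end and incoming at the other. Hence the total weight is again $3F$.

A map homotopic to the identity has degree one modulo two. So a given corner of $T$ at $w$ is covered an odd number of times, and some boundary walk makes the corresponding step an odd number of times.
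\end{proof}

\begin{lemma}\label{lem:walk}
Let $W$ be a closed walk in the link of $w$.
\begin{itemize}
\item[(a)] If $W$ has non-zero winding number, then $\|W\|\ge\deg w$. Equality holds only if $W$ goes once around the link without U-turns.
\item[(b)] If $W$ has winding number zero and is not contained in a narrow wedge, then $\|W\|\ge6$. If equality holds, then $W$ makes $k$ steps forward and $k$ steps back. In the plain case, $k=3$. In the directed case, either $k=3$, or $k=2$ and both U-turns are at outgoing darts, or $k=4$ and both are at incoming darts.
\end{itemize}
\end{lemma}
\begin{proof}
If the winding number is $m\ne0$, then $W$ passes through each dart at least $|m|$ times without turning back. This gives (a).

For (b), lift $W$ to a closed walk in $\mathbb Z$ with range $[0,k]$. In the plain case, $k\ge3$ and $\|W\|\ge2k$. In the directed case, some position strictly between $0$ and $k$ is incoming. Each such position is passed through at least twice, and there are at least two U-turns. So $\|W\|\ge6$. Equality means that there are exactly two U-turns and exactly one such position, which leaves the three listed cases.
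\end{proof}

\subsection{Finding a simplification}

A cluster is \df{loose} if it is a disk and its directions lie in a narrow wedge.

Suppose that all clusters are disks. Then $\Gamma$ is dual to a triangulation $Y$ of $S$. Its vertices, edges, and faces are the clusters, bands, and full triangles. The map $\varphi$ induces an equivariant map $\wt Y\to\wt T$ that is injective on each triangle. A triangle of $\wt Y$ is \df{positive} or \df{negative} according to whether this map preserves or reverses the orientation of the plane on it. Signs are $\Pi$-invariant, even if $S$ is non-orientable, and they change exactly across folds.

A \df{crease} is a cycle of folds in $Y$, each vertex of which has a boundary walk $a,b,c,d,c,b$ for four consecutive darts $a,b,c,d$. We say that $\varphi$ is \df{unfolded} if all clusters are disks and $\wt Y\to\wt T$ is an isomorphism.

\begin{proposition}\label{prop:key}
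If $\varphi$ has no loose cluster, then all clusters are disks, and either $\varphi$ is unfolded or $Y$ has a crease.
\end{proposition}
\begin{proof}
Every cluster satisfies $\kappa(R)\le0$. For disks this is Lemma~\ref{lem:walk}, and for the others $\chi(R)\le0$. By Lemma~\ref{lem:walk}(a), we also have $\kappa(R_w)\le6-\deg w$ for each $w$. By Lemma~\ref{lem:gb}, all these inequalities are equalities: $\kappa(R_w)=6-\deg w$, and $\kappa(R)=0$ for every other cluster.

So each $R_w$ is a disk whose boundary walk goes once around the link. Every other cluster is a disk of weight six or an annulus bounded by two closed bands. A disk bounded by a closed band would be loose. Hence no band joins a disk to an annulus, and by connectedness all clusters are disks.

At each vertex of $Y$, either the map is a local isomorphism, or there are exactly two folds, as in Lemma~\ref{lem:walk}(b). If there is no fold, then $\wt Y\to\wt T$ is a covering of the plane, hence an isomorphism. Otherwise the folds form disjoint cycles. In the plain case, each of them is a crease.

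\smallskip
It remains to find a crease in the directed case. Let $N$ be a component of the union of the negative triangles of $Y$. It is a surface bounded by cycles of folds. If $\deg w>6$, then $R_w$ is the only cluster over $w$ with non-zero winding number. Its triangles are then positive, because $\wt Y\to\wt T$ is properly homotopic to the identity and so has degree $+1$. Hence all inner vertices of $N$ have degree six.

Consider a boundary vertex $v$ of $N$, with $t(v)\in\{2,3,4\}$ triangles in $N$. By Lemma~\ref{lem:walk}(b), $3-t(v)$ is half the difference between the numbers of outgoing and incoming boundary darts at $v$. So $\sum(3-t(v))=0$ along each boundary cycle, and $\chi(N)=0$ by~\eqref{eq:euler}. Passing to a double cover if necessary, assume that $N$ is an annulus.

Develop the universal cover of $N$ into the equilateral triangular lattice, directed so that parallel edges point the same way and faces are directed cycles. We can do so respecting the directions of the edges. The holonomy is a translation, since a boundary cycle has total turning zero. Choose a non-zero linear form $h$ vanishing on this translation. It descends to a function on $N$. A vertex where $h$ is extremal has all its edges in a closed half-plane. So it lies on the boundary and has $t(v)\le3$. Recall that if $t(v)=2$, then both boundary darts at $v$ are outgoing and the middle dart is incoming.

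Suppose first that $h$ vanishes on no edge of the lattice. Then $t(v)=2$ both at a maximum and at a minimum of $h$, and the middle darts at these two vertices point in opposite directions. One of them is outgoing, a contradiction.

So some edges of the lattice are horizontal, meaning that $h$ vanishes on them. Every maximum of $h$ has an outgoing horizontal boundary edge, whether $t(v)=2$ or $t(v)=3$. The head of this edge is again a maximum. It has an incoming boundary dart, so it has three triangles. Repeating this, we traverse a whole boundary cycle on which $t(v)=3$. This cycle gives a crease.
\end{proof}

\subsection{Pushes and slides}

The next two moves displace whole clusters. So they keep every collapsed edge collapsed. Some care is needed because a cluster may be adjacent to itself.

\begin{lemma}[Push]\label{lem:push}
If $R$ is a loose cluster, then moving $R$ along one of its directions gives an admissible map of smaller size.
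\end{lemma}
\begin{proof}
Fix a lift $\wt R$, mapped to a vertex $w$ of $\wt T$, and identify darts at $w$ with neighbors of $w$. The directions of $R$ are one, two, or three consecutive darts. We first choose a direction $b$, equal or adjacent to all the others, along which a band leads to a cluster other than $R$.

By Lemma~\ref{lem:gb}, $R$ is not the only cluster. This settles the choice if there are at most two directions. If there are three, $a,b,c$, take the middle one. The boundary walk alternates between $b$ and $\{a,c\}$, so it visits $b$ more often than $a$, and more often than $c$. A band from $R$ to itself that has one end along $b$ has its other end along the reverse dart, which is one fixed dart among $a,c$. So some band along $b$ leads to another cluster.

Now send $g\wt R$ to $gb$ for every $g\in\Pi$. The chosen band becomes collapsed. An edge from $\wt R$ to an unmoved vertex still has adjacent or equal images at its ends.

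Consider an edge from $\wt R$ to $g\wt R$, with $g\ne1$. Then $gw$ and $g^{-1}w$ are distinct directions of $\wt R$. If one of them is $b$, then $b$ and $gb$ are adjacent, as required. Otherwise, say $gw=c$ and $g^{-1}w=a$. Take a full triangle at an end of the band crossing our edge. Seen from $\wt R$, its image has vertices $w,c,b$. Seen from $g\wt R$, its image has vertices $ga=w$, $gw=c$, and $gb$. So $gb=b$, which is impossible.
\end{proof}

Let $C$ be a crease, and choose a sense of traversal on it. A lift $\wt C$ is mapped isomorphically onto a line $L$. The triangles of $\wt Y$ along $\wt C$ form two strips, one on each side, of opposite signs. Each is mapped isomorphically onto the strip $\Sigma$ of $L$. Let $\sigma$ be the glide reflection of $\Sigma$ that advances by half an edge. It moves each vertex of $L$ along a rung.

\begin{lemma}[Slide]\label{lem:slide}
Moving the clusters of $\wt C$ by $\sigma$, and their translates equivariantly, gives an admissible map of smaller size.
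\end{lemma}
\begin{proof}
It suffices to examine the edges of $\wt Y$ incident to $\wt C$. The edges of $\wt C$ are still sent to edges. The others are rungs of the two strips. Let $\Sigma'$ be one of these strips.

Suppose that no vertex on the far boundary of $\Sigma'$ lies on a lift of $C$. Then the forward rungs of $\Sigma'$ become collapsed, and the backward rungs are sent to edges of $\sigma(L)$.

Suppose instead that a vertex $x$ of the far boundary lies on a lift $g\wt C$. The two rungs at $x$ are consecutive and are not folds, and $x$ has three triangles on each side of $g\wt C$. So the two folds at $x$ are the boundary edges of $\Sigma'$. Repeating this shows that the far boundary is $g\wt C$. Since $g$ preserves signs, it maps $\Sigma'$ to itself, exchanging its boundaries. It has no fixed point, so it acts on $\Sigma'$ as a glide reflection. Thus both boundaries are traversed in the same sense. The move then composes the map on all of $\Sigma'$ with $\sigma$, and rungs are sent to rungs.

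The clusters $R_w$ are not on $C$, and $Y$ is connected. So the first case occurs for at least one of the two strips, and the size decreases.
\end{proof}

\begin{lemma}\label{lem:end}
If $\varphi$ is unfolded, then its restriction to $Z^1$ is a limit of embeddings isotopic to the inclusion.
\end{lemma}
\begin{proof}
The isomorphism $Y\to T$ is realized by a homeomorphism $\psi$ of $S$ that takes $\Gamma$ to $T^*$. It has a lift commuting with $\Pi$, so it is homotopic to the identity. It is therefore isotopic to the identity~\cite{Epstein}. A collapsed edge of $Z$ avoids $\Gamma$, and any other edge crosses $\Gamma$ once. So $\psi|_{Z^1}$ satisfies the criterion for weak embeddings.
\end{proof}

\section{Untangling without lengthening: proof of Theorem~\ref{thm:mono}}\label{sec:mono}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Regard $T$ as plain, and extend $f$ to an admissible map by Lemma~\ref{lem:extend}. As long as the map is not unfolded, Proposition~\ref{prop:key} provides a push or a slide, which decreases its size. We end with an unfolded map. Let $f'$ be its restriction to $G$. By Lemma~\ref{lem:end}, $f'$ is a limit of embeddings isotopic to $\eta$.

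Each original edge of $G$ is a path in $Z$, and its length in the drawing is the number of non-collapsed edges on this path. No move increases that number.
\end{proof}

The number of moves is at most the number of edges of $Z$. The proof also shows that $T^1$ is a minor of $Z^1$ whenever $Z$ has an admissible map. For triangulated spheres, Milizia~\cite{Milizia} proves an implication in the opposite direction, from minors to simplicial maps of degree one.

\section{A Tutte theorem on all surfaces: proof of Theorem~\ref{thm:tutte}}\label{sec:tutte}

The idea is that pushes and slides hardly affect a weakly harmonious drawing. They can only translate components that run along a line, and these can be put back.

\begin{proof}[Proof of Theorem~\ref{thm:tutte}]
A weak embedding is homotopic to an embedding. Conversely, let $f$ be weakly harmonious and homotopic to an embedding $\eta$. By Theorem~\ref{thm:mono}, each constant component embeds in a disk. It can thus be added to any embedding of the other components, arbitrarily close to its vertex. So assume that there is no constant component.

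Extend $f$ to an admissible map $\varphi$ by Lemma~\ref{lem:extend}. We keep $G$, $\eta$, and $Z$ fixed, and use induction on the size of $\varphi$. If $\varphi$ is unfolded, Lemma~\ref{lem:end} applies. A loose cluster contains no vertex of $G$, by (H1). Pushing it does not change $f$, and induction applies.

By Proposition~\ref{prop:key}, we may now assume that there is a crease $C$. Let $\wt C$, $L$, $\Sigma$, and $\sigma$ be as in Lemma~\ref{lem:slide}, and put $L'=\sigma(L)$. Let $f'$ be the drawing obtained by the slide.

Every edge of $\wt G$ leaving a cluster of $\wt C$ follows $\wt C$ or is mapped to a rung of $\Sigma$. By Lemma~\ref{lem:escape}, the vertices of $\wt G$ in these clusters form whole components of $\wt G$, each mapped onto $L$. Let $Q$ be the corresponding union of components of $G$. Then $f'=f$ outside $Q$. If $Q$ is empty, induction applies, so assume that it is not.

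Under $f'$, these lifted components are mapped onto $L'$, and each of their clusters has both darts of $L'$ as directions. So (H1) holds. So does (H2), because a line sharing a ray with $L'$ is the same path. By induction, $f'$ is a weak embedding. We return $Q$ to its original position in three steps.

\smallskip\noindent\emph{Step 1: no edge of $\wt G$ is mapped by $\wt f'$ to a rung of $\Sigma$.}
Otherwise, the end of such an edge on $L'$ lies in a component $K$ of $(\wt f')^{-1}(L')$ that is not a component of $\wt G$. By Lemma~\ref{lem:escape}, an edge also leaves $K$ on the other side of $L'$. So some path in $\wt G$ joins the two sides of $L'$. A different component of $\wt G$, lying over $Q$, contains a walk that runs from one end of $L'$ to the other. The path and the walk meet under every sufficiently close approximation of $f'$, a contradiction.

\smallskip\noindent\emph{Step 2: the interior of $\Sigma$ projects onto an embedded open annulus or M\"obius band $A$, disjoint from $f'(G)$.}
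If two distinct strips share a triangle, then they share a rhombus, and each boundary line of one contains a rung of the other. All translates of $L'$ lie in the image of $\wt f'$. So, by Step~1, each translate of $\Sigma$ either equals $\Sigma$ or has interior disjoint from it. Disjointness from $f'(G)$ is Step~1 again.

\smallskip\noindent\emph{Step 3: $Q$ embeds in $A$, arbitrarily close to $f|_Q$.}
Let $g$ generate the group of deck transformations that preserve $L$ and its flat side. The stabilizer of $\wt C$ is generated by some power $g^k$, with $k\ge1$. In the open annulus $\wt S/\langle g\rangle$, the line $\wt C$ projects to a simple closed curve that winds $k$ times around. Hence $k=1$.

The faces and edges of $\Gamma$ dual to $C$ therefore form an annulus, with one face for each vertex of $L/\langle g\rangle$. This annulus contains $\eta(Q)$. Map it homeomorphically onto a thin annulus in $A$ that runs along the projection of $L$. Send each face close to the corresponding vertex, except for thin collars of the edges of $\Gamma$, which we stretch along the edges of $L$. This gives the required embedding of $Q$.

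\smallskip
The image of $Q$ is now a compact subset of $A$. By Step~2, it is avoided by every sufficiently close approximation of $f'|_{G\setminus Q}=f|_{G\setminus Q}$. Together, the two embeddings approximate $f$.
\end{proof}

\section{Vertices of degree five: proof of Theorem~\ref{thm:five}}\label{sec:five}

The example uses the fact that a graph drawn in a M\"obius band can be dragged around the core without changing its homotopy class. An edge attached to it from outside may then take a shortcut across the band, which no embedding can imitate.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $S$ have $k\ge2$ crosscaps.

\smallskip\noindent\emph{A host graph.}
Take a square with corners labeled $x,y,x,y$ in cyclic order. Glue two opposite sides, matching the labels, to obtain a M\"obius band $M$. The glued sides form a path $\rho$ from $x$ to $y$. The other two sides are paths $\alpha_1,\alpha_2$ from $x$ to $y$, and together they form the boundary $\delta$ of $M$. The diagonal joining the two corners $y$ is a one-sided loop $\lambda$.

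Obtain $S$ by attaching along $\delta$ a disk $M'$ with $k-1$ crosscaps. Cut $M'$ into a disk by $k-1$ one-sided loops based at $x$, and call one of them $\mu$. Subdivide all these curves so that their lengths are
\[
|\rho|=2,\qquad|\alpha_1|=|\alpha_2|=3,\qquad|\lambda|=|\mu|=4,
\]
and the remaining loops have length $7$. They form a graph $H$ whose faces are disks.

The cycles of $H$ of length at most six are $\lambda$, $\mu$, $\rho\cup\alpha_1$, $\rho\cup\alpha_2$, and $\delta$, of lengths $4,4,5,5,6$. They are all non-contractible, and only $\delta$ is two-sided. The cycles $\lambda$ and $\mu$ are disjoint and one-sided, so they are not homotopic. Since $H$ has girth four, every non-contractible closed walk of length at most six reduces to one of the five cycles by canceling backtracks. We conclude:
\begin{itemize}
\item[$(*)$] If $\gamma\in\{\lambda,\mu,\delta\}$, then a closed walk homotopic to $\gamma$, of length at most $|\gamma|$, goes exactly once around $\gamma$.
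\end{itemize}

\noindent\emph{The triangulation.}
Consider a face of $H$ whose boundary walk has length $p$; note that $p\ge9$. Draw $p$ concentric cycles of length $p$ inside it. Join the boundary to the first cycle, and each cycle to the next, by a ring of $2p$ triangles, as in an antiprism. Join the last cycle to a central vertex. Doing this in every face defines $T$. The vertices of the last cycles have degree five, and those of the other cycles have degree six. The central vertices have degree at least nine. A vertex of degree $d\ge2$ in $H$ has degree $3d$ in $T$.

Consider a walk through the interior of a face, with ends on its boundary. It is strictly longer than some homotopic walk along the boundary. This is clear if it visits the central vertex. Otherwise, measure progress around the face in units of boundary edges. An edge of a cycle advances by $1$, an edge between cycles advances by $1/2$, and the walk has at least two edges of the second kind. It follows that $(*)$ also holds in $T$, and that shortest paths between vertices of $H$ stay in $H$.

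\smallskip\noindent\emph{The drawing.}
Let $G$ have two vertices $u,v$, an edge $e$ from $u$ to $v$, one loop at $u$, and two loops at $v$. Let $f$ send $u$ to $x$, $v$ to $y$, the edge $e$ to $\rho$, the loop at $u$ to $\mu$, and the loops at $v$ to $\lambda$ and $\delta$.

Let $f_0$ be the same drawing, except that $e$ is sent to $\alpha_1$. Dragging $v$ along the loop $\alpha_1^{-1}\rho$ turns the image of $e$ into $\rho$, up to homotopy. It also conjugates $\lambda$ and $\delta$ by that loop, which has no effect because $\pi_1(M)$ is abelian. So $f_0$ is homotopic to $f$. Moreover, $f_0$ becomes an embedding when $\mu\cup\alpha_1$, except for the point $y$, is pushed into the interior of $M'$. Thus $f$ is homotopic to an embedding.

Now let $f'$ be homotopic to $f$, with no edge longer. By $(*)$, its three loops go once around $\mu$, $\lambda$, and $\delta$. So $f'(v)\in\lambda\cap\delta=\{y\}$, and $f'(u)\in\mu$. The only walk of length at most two from $\mu$ to $y$ is $\rho$. Hence $f'(u)=x$ and $f'(e)=\rho$.

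At $x$, the path formed by $e$ and the beginning of the loop at $u$ passes from the interior of $M$ to the interior of $M'$. It crosses the loop drawn along $\delta$ transversally. This crossing persists under small perturbations, so $f'$ is not a weak embedding.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AFT} H.~A. Akitaya, R.~Fulek, and C.~D. T\'oth. Recognizing weak embeddings of graphs. \emph{ACM Trans. Algorithms} 15(4), 2019.

\bibitem{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{Untangling} \'E.~Colin de Verdi\`ere, V.~Despr\'e, and L.~Dubois. Untangling graphs on surfaces. \emph{Proc. SODA}, 2024. arXiv:2311.00437.

\bibitem{CDD} \'E.~Colin de Verdi\`ere, V.~Despr\'e, and L.~Dubois. A discrete analog of Tutte's barycentric embeddings on surfaces. \emph{TheoretiCS}, 2026, Article~11. arXiv:2507.13096.

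\bibitem{CdV} Y.~Colin de Verdi\`ere. Comment rendre g\'eod\'esique une triangulation d'une surface? \emph{Enseign. Math.} 37:201--212, 1991.

\bibitem{Dubois} L.~Dubois. A homotopic Kuratowski theorem. arXiv:2611.28401, 2026.

\bibitem{Edmonds} A.~L. Edmonds. Deformation of maps to branched coverings in dimension two. \emph{Ann. of Math.} 110:113--125, 1979.

\bibitem{Epstein} D.~B.~A. Epstein. Curves on 2-manifolds and isotopies. \emph{Acta Math.} 115:83--107, 1966.

\bibitem{FHS} M.~Freedman, J.~Hass, and P.~Scott. Closed geodesics on surfaces. \emph{Bull. London Math. Soc.} 14:385--391, 1982.

\bibitem{HS} J.~Hass and P.~Scott. Simplicial energy and simplicial harmonic maps. \emph{Asian J. Math.} 19, 2015.

\bibitem{JS} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski. Simplicial nonpositive curvature. \emph{Publ. Math. IH\'ES} 104:1--85, 2006.

\bibitem{Kneser} H.~Kneser. Die kleinste Bedeckungszahl innerhalb einer Klasse von Fl\"achenabbildungen. \emph{Math. Ann.} 103:347--358, 1930.

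\bibitem{LL} Y.~Luo and Y.~Luo. Morphing graphs on hyperbolic surfaces. arXiv:2607.21469, 2026.

\bibitem{LWZ} Y.~Luo, T.~Wu, and X.~Zhu. The deformation space of geodesic triangulations and generalized Tutte's embedding theorem. \emph{Geom. Topol.} 27, 2023.

\bibitem{Milizia} F.~Milizia. Simplicial maps between spheres and Davis' manifolds with positive simplicial volume. arXiv:2409.08336, 2024.

\bibitem{Tutte} W.~T. Tutte. How to draw a graph. \emph{Proc. London Math. Soc.} 13:743--767, 1963.

\end{thebibliography}
\end{document}
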